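\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.55cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Dinf}{\mathbb{D}^\infty_2}
\newcommand{\Tinf}{\mathbb{T}^\infty}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\smax}{\sigma_{\max}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Riesz bases of dilations with two generators:\\ a proof without complex analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

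\begin{document}
\maketitle

\begin{abstract}
Antezana, Carando, Fern\'andez Vidal and Scotti determined when the dilates of two periodic functions, together with the constant, form a Riesz basis of $L^2([0,1]^d)$, and found the optimal bounds. We give a short, self-contained proof of their theorem from Parseval's identity and the intermediate value theorem. It needs no Hardy space, no multiplier theorem and no property of holomorphic functions.
\end{abstract}

\section{Introduction}

Replace the cosine and the sine in the trigonometric basis of $L^2([0,1]^d)$ by two $1$-periodic functions $\psi_1,\psi_2\in L^2(0,1)$ of mean zero. The result is the family
\[
\mathfrak R_d(\psi_1,\psi_2)=\{1\}\cup\big\{\psi_1(\alpha\cdot x),\ \psi_2(\alpha\cdot x):\ \alpha\in\Z^d,\ \alpha\succ0\big\},
\]
where we write $\alpha\succ0$ for the nonzero vectors whose leading nonzero entry is positive. For two triangle waves, which ReLU networks reproduce exactly, this family is a Riesz basis. This was shown by Daubechies, DeVore, Foucart, Hanin and Petrova \cite{DDFHP} for $d=1$, and by Schneider and Vyb\'\i ral \cite{SV} for all $d$. Billner and Schneider \cite{BS} studied pairs made of a cosine series and a sine series. Arbitrary pairs were settled by Antezana, Carando, Fern\'andez Vidal and Scotti \cite{ACFS}, who extended the criterion of Hedenmalm, Lindqvist and Seip \cite{HLS} for one generator. They attach to the pair a $2\times2$ matrix function $\Theta$ on the infinite polydisk. The family is a Riesz basis exactly when the singular values of $\Theta$ stay away from $0$ and $\infty$, and their extremes give the optimal bounds (Theorem~\ref{thm main} below). The purpose of this note is to simplify the proof.

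The substantial half of the theorem is sufficiency, and in particular completeness. In \cite{ACFS} the problem is moved to a vector-valued Hardy space in infinitely many variables. One checks that $\Theta^{-1}$ is holomorphic, and then applies to both $\Theta$ and $\Theta^{-1}$ the theorem that bounded holomorphic matrix functions are multipliers of that space \cite[Lemma~3.4]{ACFS}, which is quoted from a companion paper.

Our argument dispenses with all of this, because it never constructs an inverse. We damp the Fourier coefficients of the generators with a parameter $t$, and so join the synthesis operator $T$ to a constant invertible matrix by a path $T_t$. Parseval's identity gives the same two Riesz inequalities at every point of the path. As a consequence, the lower bound of the adjoint $T_t^*$ is either zero or at least a fixed positive number. It is continuous in $t$ and positive at the start, so it never vanishes, and completeness follows in the limit.

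The ingredients have the following origins. The splitting into primitive directions is taken from \cite{ACFS} (see also \cite[Section~2.1]{BS}). So is the short proof of necessity, which is their reproducing kernel computation written in coordinates. Bounding a convolution by a mean square identity is standard; compare \cite[Section~3.2]{HLS}. Damping was used in completeness problems by Neuwirth, Ginsberg and Newman \cite{NGN}; in that argument, as presented in \cite[Section~1.4(G)]{Nik}, one expands the reciprocal of the damped symbol. Carrying invertibility along a path by a uniform estimate is the classical method of continuity \cite[Theorem~5.2]{GT}. Our contribution is the observation that this method makes the function theory unnecessary and loses nothing in the constants.

Section~\ref{sec results} contains the statements and the application to triangle waves. The proof of the main theorem is in Section~\ref{sec proofs}.

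\subsection{Notation and conventions}

\paragraph{Dirichlet series and the Bohr lift.}
Let $p_1<p_2<\cdots$ be the primes. For $n=\prod_jp_j^{\nu_j(n)}$ and a complex sequence $z=(z_j)$, put $z^{\nu(n)}=\prod_jz_j^{\nu_j(n)}$, with $0^0=1$. Then $z^{\nu(nk)}=z^{\nu(n)}z^{\nu(k)}$. On the set $\Dinf=\{z\in\ell_2:|z_j|<1\text{ for all }j\}$, unique factorization gives
\begin{equation}\label{eq euler}
\sum_{n\ge1}|z^{\nu(n)}|^2=\prod_{j\ge1}(1-|z_j|^2)^{-1}<\infty .
\end{equation}
The \emph{Bohr lift} of $\sum_nc_nn^{-s}$ is the series $\widehat c(z)=\sum_nc_nz^{\nu(n)}$. The coefficients may be scalars, vectors or matrices. If they are square summable, the lift converges absolutely on $\Dinf$, by \eqref{eq euler} and the Cauchy--Schwarz inequality.

Let $\Tinf$ be the countable product of unit circles, with the product $dw$ of the normalized arc length measures. The monomials $w^{\nu(n)}$ are orthonormal on $\Tinf$, so every absolutely summable sequence of vectors satisfies Parseval's identity
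\begin{equation}\label{eq parseval}
\sum_n|c_n|^2=\int_{\Tinf}|\widehat c(w)|^2\,dw .
\end{equation}

\paragraph{Riesz bases.}
Let $0<A\le B<\infty$. We say that a linear map $X$ \emph{has bounds $A,B$} if
\[
A\|x\|^2\le\|Xx\|^2\le B\|x\|^2
\]
for all $x$ in its domain. For a square matrix this means $A\le\smin^2$ and $\smax^2\le B$, where $\smin$ and $\smax$ are the extreme singular values. A family $\{f_i\}$ in a Hilbert space is a \emph{Riesz basis with bounds $A,B$} if its synthesis map $(c_i)\mapsto\sum c_if_i$ extends from the finitely supported sequences to an invertible operator, from $\ell_2$ onto that space, with bounds $A,B$. The \emph{optimal} bounds are the largest such $A$ and the smallest such $B$. We need one standard fact.

\begin{lemma}\label{lem adjoint}
Let $X$ be an operator on a Hilbert space with bounds $A,B$. If $X^*$ is injective, as is automatic in finite dimension, then $X$ is invertible and $X^*$ has bounds $A,B$.
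\end{lemma}

\begin{proof}
The lower bound makes $X$ injective with closed range, and the range is dense because $X^*$ is injective. For an invertible operator the bounds say that $\|X\|^2\le B$ and $\|X^{-1}\|^2\le1/A$, and taking adjoints preserves both norms.
\end{proof}

\section{Main results}\label{sec results}

All three statements of this section are due to Antezana, Carando, Fern\'andez Vidal and Scotti.

\subsection{Triangle waves}

Let $\mathcal C$ be the $1$-periodic extension of $1-4|y|$, $|y|\le\frac12$, and let $\mathcal S(y)=\mathcal C(y-\frac14)$. The lower bound in the next theorem was found independently in \cite{BS}.

\begin{theorem}[{\cite[Theorem~2.2]{ACFS}}]\label{thm relu}
In every dimension $d$, the family $\mathfrak R_d(\sqrt3\,\mathcal C,\sqrt3\,\mathcal S)$ is a Riesz basis of $L^2([0,1]^d)$, and its optimal bounds are $2/3$ and $3/2$.
\end{theorem}

\subsection{General pairs of generators}

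Expand the generators, which may be complex valued, as
\[
\psi_i(y)=\sum_{n\ge1}\big(a_n^{(i)}\sqrt2\cos(2\pi ny)+b_n^{(i)}\sqrt2\sin(2\pi ny)\big),\qquad i=1,2.
\]
Their \emph{symbol} is the function on $\Dinf$ given by
\begin{equation}\label{eq symbol}
\Theta(z)=\sum_{n\ge1}M_nz^{\nu(n)},\qquad
M_n=\begin{pmatrix}a_n^{(1)}&a_n^{(2)}\\ b_n^{(1)}&b_n^{(2)}\end{pmatrix}.
\end{equation}

\begin{theorem}[{\cite[Theorem~2.3]{ACFS}}]\label{thm main}
Let $d\ge1$, and let $\psi_1,\psi_2\in L^2(0,1)$ be $1$-periodic with mean zero. In order that $\mathfrak R_d(\psi_1,\psi_2)$ be a Riesz basis of $L^2([0,1]^d)$, it is necessary and sufficient that $\Theta$ have bounded entries on $\Dinf$ and that $\inf_{\Dinf}|\det\Theta|>0$. The optimal bounds are then
\[
\min\Big\{1,\ \inf_{z\in\Dinf}\smin(\Theta(z))^2\Big\}
\qquad\text{and}\qquad
\max\Big\{1,\ \sup_{z\in\Dinf}\smax(\Theta(z))^2\Big\}.
\]
\end{theorem}

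The criterion can be translated into the language of $\mathcal H_\infty$, the algebra of Dirichlet series that are convergent and bounded for $\Re s>0$.

\begin{corollary}[{\cite[Remark~2.4]{ACFS}}]\label{cor dirichlet}
Put $D(s)=\sum_nM_nn^{-s}$. Then $\mathfrak R_d(\psi_1,\psi_2)$ is a Riesz basis of $L^2([0,1]^d)$ exactly when $\mathcal H_\infty$ contains the four entries of $D$ and $1/\det D$.
\end{corollary}

For the reader's convenience we recall from \cite{ACFS} how Theorem~\ref{thm main} gives the constants for triangle waves.

\begin{proof}[Proof of Theorem~\ref{thm relu}]
Let $\mu=4\sqrt6/\pi^2$. Here $M_n=\mu n^{-2}\operatorname{diag}(1,(-1)^{(n-1)/2})$ for odd $n$, and $M_n=0$ for even $n$. Thus $\Theta$ is diagonal, and each diagonal entry has the form $\mu\prod_{j\ge2}(1-\varepsilon_jp_j^{-2}z_j)^{-1}$ with $\varepsilon_j=\pm1$. The variables can be chosen independently, so the infimum and the supremum of the modulus of either entry are
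\[
\mu\prod_{j\ge2}(1+p_j^{-2})^{-1}=\frac{\mu\pi^2}{12}=\sqrt{2/3},
\qquad
\mu\prod_{j\ge2}(1-p_j^{-2})^{-1}=\frac{\mu\pi^2}{8}=\sqrt{3/2}.
\]
Now apply Theorem~\ref{thm main}.
\end{proof}

\section{Proofs of the main results}\label{sec proofs}

We first treat Dirichlet convolution by a sequence of square matrices, whose size plays no role. Let $M_1,M_2,\dots$ be $r\times r$ matrices with $\sum_n\|M_n\|^2<\infty$, and let $\Theta(z)=\sum_nM_nz^{\nu(n)}$. In $\cK=\ell_2(\N,\C^r)$, write $ue_k$ for the sequence with the vector $u$ in position $k$ and zeros elsewhere. Define $T$ on the finitely supported sequences by
\[
T(ue_k)=\sum_{n\ge1}(M_nu)\,e_{nk},\qquad\text{that is,}\qquad (Tc)_m=\sum_{nk=m}M_nc_k .
\]
When $T$ extends to a bounded operator on $\cK$, pairing the first formula with $f\in\cK$ gives
\begin{equation}\label{eq adjoint}
(T^*f)_k=\sum_{n\ge1}M_n^*f_{nk}.
\end{equation}

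\begin{proposition}\label{prop main}
For $0<A\le B<\infty$ the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $T$ extends to an invertible operator on $\cK$ with bounds $A,B$.
\item For every $z\in\Dinf$, the matrix $\Theta(z)$ has bounds $A,B$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b). Fix $z\in\Dinf$ and $u\in\C^r\setminus\{0\}$. The sequence $f_n=\overline{z^{\nu(n)}}\,u$ lies in $\cK$ by \eqref{eq euler}, and \eqref{eq adjoint} gives
\[
(T^*f)_k=\overline{z^{\nu(k)}}\;\Theta(z)^*u,\qquad\text{hence}\qquad
\frac{\|T^*f\|}{\|f\|}=\frac{|\Theta(z)^*u|}{|u|}.
\]
By Lemma~\ref{lem adjoint}, $T^*$ has bounds $A,B$. Therefore so does $\Theta(z)^*$, and by the same lemma so does $\Theta(z)$.

\medskip
(b)$\Rightarrow$(a). For $0\le t<1$ the point $(t,t^2,t^3,\dots)$ lies in $\Dinf$. Its $n$-th monomial is $t^{\lambda(n)}$, where $\lambda(n)=\sum_jj\,\nu_j(n)$, so $\sum_nt^{\lambda(n)}\|M_n\|<\infty$. Let $W_n$ be the operator $ue_k\mapsto(M_nu)e_{nk}$ on $\cK$, whose norm is $\|M_n\|$, and set
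\[
T_t=\sum_{n\ge1}t^{\lambda(n)}W_n\qquad(0\le t<1).
\]
The series converges in operator norm, uniformly on $[0,t_0]$ for each $t_0<1$. Hence $t\mapsto T_t$ is norm continuous on $[0,1)$.

\smallskip
\emph{Step 1: each $T_t$ has bounds $A,B$.} If $c$ is finitely supported, then $T_tc$ is absolutely summable, and multiplying the series gives
\[
\widehat{T_tc}\,(w)=\Theta(tw_1,t^2w_2,t^3w_3,\dots)\,\widehat c(w)\qquad(w\in\Tinf).
\]
By (b), $A|\widehat c(w)|^2\le|\widehat{T_tc}\,(w)|^2\le B|\widehat c(w)|^2$. Integrating and using \eqref{eq parseval}, we get the claim for such $c$, and then for all $c\in\cK$ by density.

\smallskip
\emph{Step 2: $\|T_t^*f\|\ge\sqrt A\,\|f\|$ for all $t$ and $f$.} The function
\[
g(t)=\inf_{\|f\|=1}\|T_t^*f\|
\]
is continuous on $[0,1)$, since $|g(t)-g(t')|\le\|T_t-T_{t'}\|$. If $g(t)>0$, then $g(t)\ge\sqrt A$ by Step~1 and Lemma~\ref{lem adjoint}. So $g$ takes no value in the interval $(0,\sqrt A)$. Moreover $g(0)>0$, because $T_0$ multiplies each coordinate by the invertible matrix $M_1=\Theta(0)$. By the intermediate value theorem, $g\ge\sqrt A$ on all of $[0,1)$.

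\smallskip
\emph{Step 3: let $t\to1$.} By dominated convergence,
\[
\|T(ue_k)-T_t(ue_k)\|^2=\sum_{n\ge1}\big(1-t^{\lambda(n)}\big)^2|M_nu|^2\longrightarrow0 .
\]
Thus $T_tc\to Tc$ for finitely supported $c$, and by Step~1, $T$ extends to an operator with bounds $A,B$. Next, $T_t^*f$ is given by \eqref{eq adjoint} with $t^{\lambda(n)}M_n$ in place of $M_n$. If $f$ is finitely supported, only finitely many pairs $(n,k)$ contribute, so $T_t^*f\to T^*f$. Step~2 now gives $\|T^*f\|\ge\sqrt A\,\|f\|$ for these $f$, and then for all $f\in\cK$ by density. By Lemma~\ref{lem adjoint}, $T$ is invertible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm main} and Corollary~\ref{cor dirichlet}}

\begin{proof}[Proof of Theorem~\ref{thm main}]
Take $r=2$ and $M_n$ as in \eqref{eq symbol}. Consider the row vectors $\Psi=(\psi_1,\psi_2)$ and $E(y)=(\sqrt2\cos2\pi y,\sqrt2\sin2\pi y)$. The constant $1$ and the entries of the $E(\alpha\cdot x)$, $\alpha\succ0$, form the trigonometric orthonormal basis of $L^2([0,1]^d)$.

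For $\alpha\ne0$, the substitution $h\mapsto h(\alpha\cdot x)$ preserves the $L^2$ norm of $1$-periodic functions: integrate first in a variable $x_j$ with $\alpha_j\neq0$. We may therefore substitute in the Fourier series of $\Psi$, which gives $\Psi(\alpha\cdot x)=\sum_nE(n\alpha\cdot x)M_n$ in $L^2([0,1]^d)$.

Each $\alpha\succ0$ equals $k\beta$ for a unique $k\in\N$ and a unique $\beta\succ0$ whose coordinates have greatest common divisor $1$. Given $c_0\in\C$ and vectors $c_\alpha\in\C^2$, finitely many of them nonzero, put $c^\beta=(c_{k\beta})_{k\in\N}$. Then
\[
c_0+\sum_{\alpha\succ0}\Psi(\alpha\cdot x)\,c_\alpha
=c_0+\sum_\beta\sum_{m\ge1}E(m\beta\cdot x)\,(Tc^\beta)_m .
\]
In trigonometric coordinates, the synthesis map of $\mathfrak R_d(\psi_1,\psi_2)$ is thus the orthogonal direct sum of the identity of $\C$ and one copy of $T$ for each $\beta$. This sum extends to an invertible operator with bounds $A,B$ if and only if each summand does. By Proposition~\ref{prop main}, the family is a Riesz basis with bounds $A,B$ if and only if
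\[
A\le1\le B\qquad\text{and}\qquad A\le\smin(\Theta(z))^2\le\smax(\Theta(z))^2\le B\quad\text{for all }z\in\Dinf .
\]
This gives the optimal bounds. Since $|\det\Theta|=\smin(\Theta)\,\smax(\Theta)$, such numbers $0<A\le B<\infty$ exist precisely when $\Theta$ is bounded and $\inf|\det\Theta|>0$.
\end{proof}

The proof of the main theorem is now complete. To restate it on the half-plane we use, as \cite{ACFS} does, the scalar dictionary of \cite[Theorem~3.1 and the remark after its proof]{HLS}: \emph{a Dirichlet series lies in $\mathcal H_\infty$ if and only if its coefficients are square summable and its Bohr lift is bounded on $\Dinf$.}

\begin{proof}[Proof of Corollary~\ref{cor dirichlet}]
By the dictionary, the entries of $D$ lie in $\mathcal H_\infty$ exactly when $\Theta$ is bounded. Assume this. Then $\Delta=\det D$ lies in $\mathcal H_\infty$, and its lift is $\det\Theta$. By Theorem~\ref{thm main}, it remains to show that $1/\Delta\in\mathcal H_\infty$ if and only if $\inf|\det\Theta|>0$.

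If $1/\Delta\in\mathcal H_\infty$, its lift is a bounded reciprocal of $\det\Theta$, so the infimum is positive. Conversely, suppose that the infimum is positive. By Proposition~\ref{prop main} with $r=1$, convolution by the coefficients of $\Delta$ is invertible on $\ell_2$, so it sends some $h\in\ell_2$ to $e_1$. Then $1/\Delta=\sum_nh_nn^{-s}$, and $\widehat h=1/\det\Theta$ is bounded. Hence $1/\Delta\in\mathcal H_\infty$.
\end{proof}

\begin{remark}
The proof of (b)$\Rightarrow$(a) uses that the matrices are square only at $t=0$, where the injective matrix $M_1$ must be onto. It also shows why the symbol has to be tested inside the polydisk. For $r=1$ and $\Theta(z)=z_1$, the operator $T$ is an isometry that is not onto. Here $T_t=tT$, so the lower bound of Step~1 is lost on the way to $t=0$.
\end{remark}

\end{document}
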